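# The Cartwright–Steger surface is an eightfold cover of a flat orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stipsicz and Szabó describe a 36-fold blow-up of the Cartwright–Steger surface $Y$ as a 288-sheeted branched cover, fibred over $\mathbb P^1$ in curves of genus 109. We show that their cover factors through a flat orbifold $T^4/Q_8$. The surface $Y$ itself is an 8-sheeted cover of this orbifold, branched along an explicit torus with one tacnode. The cover is determined by its local branching, and its degree is the smallest possible over a generalized Kummer surface. It gives a fibration of genus 16 over $\mathbb P^1$, without multiple fibres, after four blow-ups. Both structures are compatible with the real structure of $Y$.

## 1. Introduction

### Known results

The Cartwright–Steger surface $Y=\mathbb B/\Pi$ is a smooth compact quotient of the complex 2-ball $\mathbb B$, with $e=3$, $K^2=9$ and $p_g=q=1$ [CS]. Cartwright, Koziarz and Yeung [CKY] studied it as an 864-fold cover of $\mathbb P(1,2,3)$. They found a fibration of genus 109 on its blow-up at 36 points.

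Stipsicz and Szabó [SS, Theorems 1.1–1.4] construct this fibration from braid and permutation data. It is a 288-fold branched cover of a family of four-pointed spheres, and it has three double fibres. They identify its blow-down with $Y$, compatibly with the real structure.

Two other descriptions are known. The Albanese fibration has genus 19 over a torus [CKY], and its monodromy is studied in [AY] and [BSS]. The explicit model in [BSS] is shown to be topologically $s$-cobordant to $Y$. Borisov and Yeung [BY] found equations for the bicanonical embedding, whose generic pencils have genus 28 and 36 base points.

### The model

Put $\omega=e^{2\pi i/3}$. Let $C$ be the smooth plane quartic with affine equation $x^3+y^4=1$. It has automorphisms

$$\tau(x,y)=(\omega x,y),\quad \gamma(x,y)=(x,iy),\quad \iota=\gamma^2,\quad j(x,y)=\Big(\frac{x+2}{x-1},\frac{\sqrt{-3}\,y}{x-1}\Big).$$

The quotient $E=C/\iota$ is the elliptic curve $w^2=1-x^3$. The map $j$ covers a translation of order two of $E$, and $j^2=\iota$. Hence $Q=\langle j,\tau j\tau^{-1}\rangle$ is a quaternion group of order 8. It consists of all lifts of the translations by $E[2]$.

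Let $\eta=(dx/y^3,\;x\,dx/y^3)^{\mathsf t}$, and let $\Lambda_0\subset\mathbb C^2$ be its period lattice. The group $Q$ acts linearly on $\mathbb C^2$ through its action on $\eta$. Put $P_k=(0,i^k)$ and

$$\xi=\int_{P_0}^{P_1}\eta,\qquad \Lambda=\Lambda_0+\mathbb Z[Q]\,\xi,\qquad A=\mathbb C^2/\Lambda .$$

The group $\Lambda$ does not depend on the path of integration. It is a lattice, and Section 8 gives a basis.

Let $D\subset A$ be the image of the Abel–Jacobi map $\nu(P)=\int_\infty^P\eta$. The group $Q$ acts on $A$ by the affine maps that make $\nu$ equivariant. Define

$$X=A/Q,\qquad B=D/Q,\qquad X^\circ=X\setminus(B\cup\operatorname{Sing}X).$$

### New results

**Theorem.**

**(a)** We have $[\Lambda:\Lambda_0]=9$. The flat orbifold $X$ is a K3 surface with singularities $A_1+6A_3$. The curve $B$ is irreducible of geometric genus one. Its only singularity is a tacnode at a smooth point of $X$. It contains the $A_1$ point and no $A_3$ point.

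**(b)** There is a finite morphism $p\colon Y\to X$ of degree 8, unramified over $X^\circ$. It satisfies $p^*B=2R$, where $R$ is the unique canonical curve of $Y$. Its monodromy group is $\mathrm{PSL}_2(7)$ acting on $\mathbb P^1(\mathbb F_7)$. After the 36 exceptional curves and their image are contracted, the 288-fold cover of [SS] is the composite of $p$ with a map of degree 36.

**(c)** Up to isomorphism, $X^\circ$ has exactly one connected 8-sheeted cover in which a meridian of $B$ has cycle type $2^4$ and whose completion to a branched cover of $X$ is a topological manifold. Its completion is $p\colon Y\to X$.

**(d)** After four blow-ups, $Y$ has a holomorphic fibration over $\mathbb P^1$ with connected fibres of genus 16 and no multiple fibres. The general fibre is an 8-fold cover of a torus, with three branch points of type $2^4$ and three of type $4^2$.

**(e)** Every real structure of $Y$ descends to $(X,B)$ and preserves this fibration.

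**(f)** The degree 8 is optimal in the following sense. Let $P$ be a finite group of automorphisms of a two-dimensional complex torus $\mathcal A$ preserving its holomorphic 2-form. Then every finite morphism $Y\to\mathcal A/P$ has degree at least 8.

The comparison with [SS] is as follows.

| | [SS] | This paper |
|---|---|---|
| Number of sheets | 288 | 8 |
| Order of the monodromy group | 6048 | 168 |
| Blow-ups for the fibration over $\mathbb P^1$ | 36 | 4 |
| Genus of the fibre | 109 | 16 |
| Multiple fibres | 3 | 0 |

**Corollary.** The abelian surfaces $A$ and $(\mathbb C/\mathbb Z[i])^2$ are biholomorphic to quotients of $\mathbb B$ by cocompact lattices commensurable with $\Pi$. The group $\pi_1(Y)$ surjects onto a four-dimensional crystallographic group with point group $Q_8$.

The earlier ball quotients of abelian type that I know of are blow-ups of abelian surfaces; see [St3].

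The proof starts from the cover of [SS] and needs no further machine computation. Part (c) takes the place of a list of permutations. Like [SS, Theorem 1.4], it uses the classification of surfaces of general type with $e=3$. I do not compute braid words for the fibration in (d), and I do not claim that 16 is the least possible genus.

## 2. The Galois closure

Let $G=U_3(3)$, of order 6048, and let $H\subset G$ be the subgroup of order 21 used in [SS]. We need the following facts from [ATLAS].

* $G$ is simple and $|\operatorname{Out}G|=2$. It has 63 involutions, all conjugate, with centralizers of order 96.
* In $G$, the square of an element of order 8 is not conjugate to its inverse.
* $H$ lies in a subgroup $L\cong \mathrm{PSL}_2(7)$ of index 36, and $L/H=\mathbb P^1(\mathbb F_7)$.
* $L$ has 21 involutions. Their centralizers in $L$ are Sylow 2-subgroups, dihedral of order 8. Elements of order 4 in $L$ are conjugate to their inverses. Elements of odd order in $L$ are conjugate into $H$.

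We use the following results of [SS]. There is a finite map $f\colon W\to\widehat\Sigma$ of degree 288. Here $W$ is the blow-up of $Y$ at 36 points, and $\widehat\Sigma$ (called $R$ there) is a rational surface with six $A_1$ points.

The branch curves are two disjoint rational curves $\mathcal C$ and $V$. The ramification index is 4 along every curve over $\mathcal C$, and 2 along every curve over $V$. Each branch curve contains three of the $A_1$ points, and its strict transform meets each of the three exceptional curves once, transversally. The only singularity of $\mathcal C$ is a cusp. The strict transform of $V$ has square $-2$, and $f^{-1}(V)$ is the union of the 36 exceptional curves [SS, §§3.1, 3.3, 3.4].

Thus $V$ contracts to a $D_4$ point of a surface $\Sigma$, and $f$ descends to a finite map $f_0\colon Y\to\Sigma$.

**Proposition 2.1.** The Galois closure $S$ of $f_0$ is a smooth ball quotient. It has a faithful action of $G\times\langle\sigma\rangle$, where $\sigma$ has order 3, with the following properties.

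1. $H$ acts freely, $S/H=Y$ and $S/G=\Sigma$. In particular $K_S^2=189$.
2. The nontrivial point stabilizers in $G$, with their tangent actions, are:
   * over a general point of $\mathcal C$, a cyclic reflection group of order 4;
   * over the three $A_1$ points, $\mu_8$ acting by $(u,v)\mapsto(\zeta u,\zeta^4v)$;
   * over the cusp, a group $\Gamma_{96}$ of order 96 generated by reflections of order 4, with six mirrors, scalar subgroup $\mu_4$ and projective image $S_4$;
   * over the $D_4$ point, $Q_8\subset \mathrm{SL}_2(\mathbb C)$.
3. The reduced preimage $M$ of $\mathcal C$ is numerically equivalent to $3K_S$.
4. $\sigma$ preserves $\mathcal C$ and acts nontrivially on it.

*Proof.* The monodromy group of $f$ has a normal subgroup given by the monodromy over a general fibre of $\widehat\Sigma\to\mathbb P^1$. This subgroup is $G$, acting on $G/H$. By [SS, Lemma 2.3], the braids act on it by inner automorphisms, and its centralizer in $S_{288}$ is trivial. So the whole monodromy group is $G$.

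The groups in (2) give orbifold charts on $\Sigma$, with index 4 along $\mathcal C$ and no other branch curve. For the cusp this is [SS, Lemma 2.11]. The surface $Y$ is smooth and $f_0$ has the same ramification indices. By purity of the branch locus, $f_0$ is an orbifold covering. Its Galois closure is therefore unramified over $Y$. This proves (1) and (2).

The proof of [SS, Proposition 3.6] gives $K_\Sigma+\frac34\mathcal C\equiv-\frac18K_\Sigma$. Equivalently, $K_\Sigma+\frac34\mathcal C\equiv\frac1{12}\mathcal C$. The left side pulls back to $K_S$, and $\mathcal C$ pulls back to $4M$. This proves (3).

By [SS, Lemma 3.10], an automorphism of order 3 of $\Sigma$, nontrivial on $\mathcal C$, lifts to $Y$. It therefore lifts to $S$. The resulting extension of $\mathbb Z/3$ by $G$ is a direct product, because $Z(G)=1$ and $|\operatorname{Out}G|=2$. ∎

A 21-fold cover of $Y$ with this symmetry group was studied in [St1] and [BY]. Our subject is the intermediate quotient $S/L$.

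## 3. The quotient by $\mathrm{PSL}_2(7)$ is a K3 surface

There are $6048/96=63$ points over the cusp. The stabilizer of each has order 96 and contains the central involution $-1$, so it is the full centralizer of that involution. We can therefore label these points $O_r$ by the involutions $r\in G$. The stabilizer of $O_r$ is $C_G(r)$, and $r$ acts there as $-1$.

For an involution $t\in G$, let $M_t$ be the one-dimensional part of its fixed locus. It is smooth, and $M=\sum_tM_t$. Distinct curves $M_t$ meet only at the points $O_r$, and they meet there transversally. Every involution in $\mathrm{GL}_2(\mathbb C)$ other than $-1$ is a reflection. Hence

$$O_r\in M_t\iff t\ne r\ \text{ and }\ tr=rt.\tag{1}$$

**Lemma 3.1.** Each $M_t$ is connected of genus 4, with $K_S\cdot M_t=9$ and $M_t^2=-3$.

*Proof.* The curve $M_t$ maps to the normalization of $\mathcal C$ with degree $6048/(4\cdot63)=24$. The ramification index is 4 over the cusp and 2 over each $A_1$ point. So

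$$e(M_t)=24\left(2-\tfrac34-\tfrac32\right)=-6 .$$

Proposition 2.1(3) gives $K_S\cdot M_t=3\cdot189/63=9$. Adjunction then gives $M_t^2=-3$.

Every component of $M_t$ contains some $O_r$. Since $\sigma$ commutes with $G$, it fixes $O_r$, and by Schur's lemma it acts there as a scalar. Thus $Z(C_G(r))\times\langle\sigma\rangle$ acts at $O_r$ by the scalars $\mu_{12}$. This group preserves the component and acts faithfully on it.

A curve in a smooth compact ball quotient has genus $g\ge2$. Wiman's bound $4g+2$ for the order of an automorphism now gives $g\ge3$. Since $e(M_t)=-6$, there is only one component. ∎

Let $I$ be the set of involutions of $L$, and put $N=\sum_{t\in I}M_t$.

**Lemma 3.2.** We have $N\equiv K_S$. If $r\notin I$, then at most one component of $N$ passes through $O_r$.

*Proof.* Let $n_r$ be the number of components of $N$ through $O_r$. For $r\in I$, the dihedral group $C_L(r)$ has four noncentral involutions, so $n_r=4$ by (1). Therefore

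$$N^2=21(-3)+21\cdot4\cdot3+\sum_{r\notin I}n_r(n_r-1)\ \ge\ 189 .$$

Also $K_S\cdot N=21\cdot 9=189=K_S^2$. Hence $(N-K_S)\cdot K_S=0$ and $(N-K_S)^2\ge0$. The Hodge index theorem gives $N\equiv K_S$, and the last sum vanishes. ∎

Put $X_1=S/L$, and let $B_1$ be the image of $N$. The curve $B_1$ is irreducible by Lemma 3.1.

**Proposition 3.3.** The pair $(X_1,B_1)$ has the properties stated for $(X,B)$ in the Theorem: $X_1$ is a K3 surface with singularities $A_1+6A_3$, and $B_1$ has genus one, has one tacnode, and meets $\operatorname{Sing}X_1$ only in the $A_1$ point. Moreover $B_1^2=9/2$.

*Proof.* Every component of $M$ contains a point with stabilizer $\mu_8$. So every reflection of order 4 in $G$ is the square of an element of order 8. Such an element is not conjugate to its inverse, and hence does not lie in $L$.

Consequently, at a point of $M$ other than the $O_r$, the stabilizer in $L$ is trivial or is generated by a reflection of order 2. Both $X_1$ and $B_1$ are smooth at the images of these points. Three kinds of points remain.

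*The points $O_r$ with $r\in I$.* They form one $L$-orbit. The stabilizer is the dihedral reflection group of order 8. In suitable coordinates its invariants are $a=u^2+v^2$ and $b=u^2v^2$. The quotient is smooth, and $B_1$ is the tacnode $b(a^2-4b)=0$.

*The 42 points $O_r$ with $r\notin I$.* Nontrivial elements of odd order in $L$ act freely, so the stabilizer in $L$ is a 2-group. By (1) and Lemma 3.2 it has at most one involution. As a subgroup of a dihedral group of order 8, it is cyclic of order at most 4. Each orbit thus has at least 42 points. So there is one orbit, with stabilizer $\mathbb Z/4$.

A generator of this stabilizer is not a reflection, but its square is. The action is therefore generated by

$$(u,v)\mapsto(iu,-v).\tag{2}$$

The quotient is the $(u^2,v)$-plane modulo $\pm1$. This is an $A_1$ point, and $B_1$ is the image of the first coordinate's zero line.

*The 756 points over the $D_4$ point.* The stabilizer $Q'\cong Q_8$ of such a point has a unique involution $t$. Each involution of $G$ occurs for 12 points. If $t\notin I$, then $Q'\cap L=1$.

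Suppose $t\in I$. View $Q'\subset C_G(t)=\Gamma_{96}$ as acting on $T_{O_t}S$. A faithful two-dimensional representation of $Q_8$ has determinant one. The group $\Gamma_{96}\cap \mathrm{SL}_2$ has order 24, and its projective image is the alternating group on four letters. So its Sylow 2-subgroup is normal and equals $Q'$.

It follows that $Q'\cap L=C_L(t)\cap \mathrm{SL}_2\cong\mathbb Z/4$. We obtain $21\cdot12/42=6$ points of type $A_3$, none of them on $B_1$.

The ramification divisor of $S\to X_1$ is $N$, so Lemma 3.2 gives $K_{X_1}\equiv0$. The minimal resolution $\widetilde X$ has numerically trivial canonical class and 19 exceptional curves. By the classification of surfaces it is a K3 surface.

The curve $B_1$ pulls back to $2N$, so $B_1^2=4\cdot189/168=9/2$. Let $h\subset \widetilde X$ be its strict transform, and let $s$ be the curve over the $A_1$ point. Then $B_1$ pulls back to $h+\frac12s$, and

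$$h^2=4,\qquad h\cdot s=1,\qquad s^2=-2.\tag{3}$$

So $h$ has arithmetic genus 3 and one tacnode. Its geometric genus is one. ∎

Let $p\colon Y=S/H\to S/L=X_1$ be the natural map. It has degree 8 and monodromy group $L$ acting on $L/H$. The map $f_0$ is its composite with $S/L\to S/G$, which has degree 36.

Since $S\to Y$ is unramified, $p^*B_1=2R$ with $R=N/H$. The 2-form of $X_1$ pulls back to a 2-form on $Y$ with divisor $R$. So $R$ is the canonical curve of $Y$, and it has an ordinary quadruple point. It is the curve $E_3$ of [CKY], already known to be canonical [BY, §2].

## 4. Identification with the model

**The torus.** The orbifold Euler number of $X_1$ is

$$24-6\left(4-\tfrac14\right)-\left(2-\tfrac12\right)=0 .$$

A projective K3 surface with rational double points and orbifold Euler number zero is flat [KT], [Ro]. Indeed, the Gauss–Bonnet integrand of its Ricci-flat Kähler metric is a positive multiple of the squared norm of the curvature.

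So $X_1=\mathbb C^2/\Delta$, where $\Delta=\pi_1(X_1\setminus\operatorname{Sing}X_1)$ is a crystallographic group. Dividing first by the translations gives $X_1=A_*/Q_*$. Here $A_*$ is a complex torus, and $Q_*$ embeds in $\mathrm{SU}(2)$ by taking linear parts. Every automorphism of $X_1$ lifts to $A_*$, because the translation subgroup is characteristic in $\Delta$.

A nontrivial element of $Q_*$ has no eigenvalue 1, so it has a fixed point on $A_*$. Its order is therefore 2 or 4, and order 4 occurs. Hence $Q_*$ is $\mathbb Z/4$ or $Q_8$. An element of order 4 has exactly four fixed points, so $\mathbb Z/4$ would give only four $A_3$ points. Thus $Q_*\cong Q_8$, in agreement with [Ro, Theorem 1].

**The curve.** Let $D_*\subset A_*$ be the preimage of $B_1$. Then $D_*^2=36$. Its singularities are eight tacnodes, which $Q_*$ permutes simply transitively.

The normalization $C_*$ of $D_*$ is a $Q_*$-cover of a genus-one curve. It is branched at one point, with local monodromy $-1$. This local monodromy is the commutator of the monodromies of two generating loops. Two noncommuting elements generate $Q_8$, so $C_*$ is connected. (This is the quaternion cover of [HS].)

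The curve $E_*=C_*/\pm1$ has genus one. The group $Q_*/\pm1$ acts freely on it, hence by the translations of order two. The four branch points of $C_*\to E_*$ form one orbit.

The automorphism $\sigma$ acts on $(X_1,B_1)$. Lift it to an automorphism $\tau_*$ of $A_*$ fixing a tacnode $z$. Then $\tau_*^3\in Q_*$ fixes $z$, so $\tau_*^3=1$. By Proposition 2.1(4), $\tau_*$ acts nontrivially on $E_*$. It fixes one of the four branch points, which we take as the origin $o$. So $E_*\cong E$, and the branch divisor is $E[2]$.

Double covers with this branch divisor correspond to the square roots $\mathcal O(o+e)$ of $\mathcal O(4o)$, where $e\in E[2]$. Only $e=o$ is invariant under $\tau_*$. Hence $C_*$ is the cover $y^2=w$, which is $C$. Under this identification $Q_*=Q$ and $\tau_*=\tau^{\pm1}$.

The two points of $C$ over $z$ are fixed by $\tau$. So they lie in $\{P_0,P_1,P_2,P_3,\infty\}$. Since $\iota z\ne z$, neither is fixed by $\iota$, and $\iota$ does not exchange them. They are therefore $P_k$ and $P_{k+1}$ for some $k$. The automorphism $\gamma$ commutes with $Q$ and $\tau$. After changing the identification by a power of $\gamma$, the two points are $P_0$ and $P_1$.

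**The lattice.** Let $\pi\colon C\to E$ be the double cover, and put

$$A_0=\mathbb C^2/\Lambda_0=J(C)/\pi^*J(E).$$

The linear part of $\iota$ on $A_*$ is $-1$. So, up to translation, the map $C\to A_*$ factors through a homomorphism $\phi\colon A_0\to A_*$. It is an isogeny because $D_*^2>0$.

Choose a symplectic basis $a_k,b_k$ ($k=0,1,2$) of $H_1(C,\mathbb Z)$ such that $\iota$ negates $a_0,b_0$ and exchanges $(a_1,b_1)$ with $(a_2,b_2)$. Then $H_1(A_0,\mathbb Z)$ is the quotient by $a_1+a_2$ and $b_1+b_2$. The class of $C$ in $A_0$ is $a_0\wedge b_0+2a_1\wedge b_1$, which has square 4; compare [Ba]. Push-forward by an isogeny multiplies intersection numbers by its degree. Therefore

$$\deg\phi=36/4=9 .$$

The kernel of $\phi$ is stable under $Q$. It has no stable subgroup of order 3, since the commutator $\iota$ acts as $-1$. So it is generated by the $Q$-orbit of any nonzero element.

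The kernel contains the class of $P_1-P_0$, which is $\xi$ modulo $\Lambda_0$. This class is nonzero. Otherwise $P_1-P_0$ would be $\iota$-invariant in $J(C)$. That would give $P_1+P_2\sim P_3+P_0$, which is impossible on a smooth plane quartic.

Hence $\ker\phi=\Lambda/\Lambda_0$, and $(A_*,D_*,Q_*)\cong(A,D,Q)$. So $(X_1,B_1)\cong(X,B)$. Together with Section 3, this proves (a) and (b). From now on we identify the two pairs. ∎

**Lemma 4.1.** $\operatorname{Aut}(X,B)=\langle\sigma\rangle$.

*Proof.* Lift an automorphism of $(X,B)$ to $(A,D)$, and then to $C$. It permutes the four points over the $A_1$ point. After composing with an element of $Q$, it fixes $\infty$.

It commutes with $\iota$, so it induces an automorphism of the elliptic curve $E$. It therefore lies in the group $\langle\tau,\gamma\rangle$ of order 12.

The subgroup $\langle\tau,\iota\rangle$ has index two and acts on $(A,D)$. But $\gamma$ does not descend to $D$, because $\nu(P_0)=\nu(P_1)\neq\nu(P_2)$. So our automorphism of $C$ lies in $\langle\tau,\iota\rangle$. An automorphism of $A$ is affine, and is determined by its restriction to the ample curve $D$. ∎

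## 5. Uniqueness of the cover

We use the following classification theorem, due to Prasad–Yeung, Cartwright–Steger and Yeung, in the form stated in [BY, §1]:

> A smooth compact quotient of $\mathbb B$ with $e=3$ and $b_1>0$ is biholomorphic to $Y$.

We need it only for lattices commensurable with $\Pi$.

Let $\Gamma\subset \mathrm{PU}(2,1)$ be the group of all lifts of elements of $L$ to $\mathbb B$. Then $X=\mathbb B/\Gamma$ and $[\Gamma:\Pi]=8$. If $m$ is a meridian of $B$, then

$$\Gamma=\pi_1(X^\circ)/\langle\!\langle m^2\rangle\!\rangle .$$

The reflections in $\Gamma$ are the conjugates of $m$. Let $\Gamma_{\rm ref}$ be the subgroup they generate, and let $\mathcal M\subset\mathbb B$ be the union of their mirrors. Since $L$ is generated by its involutions, $\Gamma_{\rm ref}$ surjects onto $L$. Hence

$$\Gamma=\Pi\,\Gamma_{\rm ref}.\tag{4}$$

*Proof of (c).* The map $p$ has the stated properties. Let $p'\colon Y'\to X$ be the completion of any cover with these properties.

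Since $m^2$ acts trivially on the sheets, $Y'=\mathbb B/\Pi'$ for a subgroup $\Pi'\subset\Gamma$ of index 8. Since $m$ fixes no sheet, $\Pi'$ contains no reflection. Each point stabilizer in $\Pi'$ therefore acts freely on a small 3-sphere. As $Y'$ is a topological manifold, these stabilizers are trivial.

So $Y'$ is a smooth ball quotient with $e=3$ and $\chi(\mathcal O)=1$. The 2-form of $X$ pulls back to $Y'$, so $q(Y')=p_g(Y')\ge1$. The classification gives an isomorphism $\psi\colon Y'\to Y$. Lift it to an automorphism $g$ of $\mathbb B$, so that $g\Pi'g^{-1}=\Pi$.

The map $\psi$ carries the unique canonical curve of $Y'$ to that of $Y$. Both curves have preimage $\mathcal M$ in $\mathbb B$. So $g$ preserves $\mathcal M$. A reflection of order 2 is determined by its mirror, and hence $g$ normalizes $\Gamma_{\rm ref}$.

By (4), $\Gamma\subset g\Gamma g^{-1}$. Both groups contain $\Pi$ with index 8, so they are equal. Thus $g$ induces some $\alpha\in\operatorname{Aut}(X,B)$ with $p\psi=\alpha p'$.

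By Lemma 4.1, $\alpha=\sigma^k$ for some $k$. The automorphism $\sigma$ also acts on $Y$, compatibly with $p$. So $\sigma^{-k}\psi$ is an isomorphism of covers. ∎

Now let $c$ be a real structure on $Y$. It preserves the canonical curve. So an antiholomorphic lift of $c$ to $\mathbb B$ normalizes both $\Pi$ and $\Gamma_{\rm ref}$. By (4) it normalizes $\Gamma$. Hence $c$ descends to $(X,B)$, which is the first assertion of (e).

## 6. The fibration of genus 16

On the K3 surface $\widetilde X$, put $F=h-s$. By (3),

$$F^2=0,\qquad F\cdot h=F\cdot s=3 .$$

The class $F$ is orthogonal to the 18 curves over the $A_3$ points.

**Lemma 6.1.** The class $F$ is the fibre class of a genus-one fibration $\widetilde X\to\mathbb P^1$. Each fibre has exactly one component that is not contracted in $X$, and this component has multiplicity one.

*Proof.* We first show that $F$ is nef. Let $Z$ be an irreducible curve whose image $\bar Z\subset X$ is a curve. Put $a=h\cdot Z$ and $b=s\cdot Z$.

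By Schur's lemma, $H^{1,1}(A)^Q$ is one-dimensional. So the preimage of $\bar Z$ in $A$ is numerically $\frac n3D$ for some rational $n>0$. Its square $4n^2$ is an even integer, so $n$ is an integer.

Now $\bar Z\cdot B=3n/2$ and $\bar Z^2=n^2/2$. These give

$$2a+b=3n,\qquad -2\le Z^2\le \frac{n^2-b^2}{2}.$$

The equation gives $b\equiv n\pmod 2$. The inequality excludes $b\ge n+2$. So $b\le n\le a$, and $F\cdot Z=a-b\ge0$.

A nonzero nef class of square zero on a K3 surface is $k$ times the fibre class of a genus-one fibration [Hu, Chapter 2]. Here $k$ divides $F\cdot h=3$. If $k=3$, then $h$ would map birationally to $\mathbb P^1$, although it has genus one. So $k=1$.

The 18 exceptional curves lie in fibres, and every fibre has at least one other component. The Picard number is at most 20, so the Shioda–Tate inequality allows only one other component in each fibre. Its multiplicity divides $F\cdot h=3$.

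A genus-one fibration on a K3 surface has no multiple fibres. Deleting a component of multiplicity 3 from a Kodaira fibre leaves $3A_2$, $A_2+A_5$, $A_2+E_6$ or $A_8$. None of these is a union of $A_3$ chains. So the multiplicity is one. ∎

*Proof of (d) and (e).* Let $\widehat X\to X$ resolve only the $A_1$ point. The fibration descends to $\widehat X$.

There are two points of $Y$ over the $A_1$ point. Near each, $p$ is the quotient by (2), and $\widehat X$ is the graph of the rational function $v/u^2$. Blow up the origin, and then the point of the exceptional curve given by the direction $v=0$. This resolves $v/u^2$. After these four blow-ups we have morphisms

$$\widehat Y\to\widehat X\to\mathbb P^1 .$$

In the coordinates $u$ and $v'=v/u^2$, the first map is $(u,v')\mapsto(u^4,v')$. So its monodromy has type $4^2$ around $s$. It has type $2^4$ around $h$, and there are no other branch curves.

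A general fibre of $\widehat X$ meets each of $h$ and $s$ transversally in three points. The monodromy group over this fibre is a nontrivial normal subgroup of the simple group $L$, so it equals $L$. The preimage of the fibre is therefore connected. Its genus $g$ satisfies

$$2g-2=3\cdot4+3\cdot6=30 ,$$

so $g=16$.

By Lemma 6.1, every fibre of $\widehat X$ is generically reduced. The map $\widehat Y\to\widehat X$ is unramified over its general point. So every fibre of $\widehat Y$ has a component of multiplicity one. This proves (d).

The real structure induced on $X$ preserves $B$ and the $A_1$ point. It lifts to $\widehat X$ and preserves $h$ and $s$, hence also the pencil $|F|$. Since $\widehat Y$ is the minimal resolution of the indeterminacy of $Y\dashrightarrow\widehat X$, the real structure lifts to $\widehat Y$ and preserves the fibration. This completes (e). ∎

## 7. Optimality and the corollary

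*Proof of (f).* We use Stover's theorem that every connected finite unramified abelian cover of $Y$ has $b_1=2$ [St2, Theorem 3].

Let $Y\to\mathcal A/P$ be finite of degree $d$. After dividing by the translations in $P$, we may assume that $P$ embeds in $\mathrm{SL}_2(\mathbb C)$. Then $P$ acts freely outside a finite set.

Let $Y_2$ be a component of the normalization of $Y\times_{\mathcal A/P}\mathcal A$. By purity it is an unramified Galois cover of $Y$, with group $P_2\subset P$. The map $\varphi\colon Y_2\to\mathcal A$ is finite and $P_2$-equivariant, of degree $d_2\le d$.

Since $b_1(Y_2)\ge4$, the group $P_2$ is nonabelian. Every finite nonabelian subgroup of $\mathrm{SL}_2(\mathbb C)$ contains a cyclic subgroup of order 4. This subgroup fixes a point of $\mathcal A$ and acts freely on the fibre of $\varphi$ over that point. Hence $4$ divides $d_2$.

The pull-back of the 2-form of $\mathcal A$ descends to $Y$, where its divisor must be $R$. Since $R$ has a quadruple point, the Jacobian determinant of $\varphi$ vanishes to order 4 at some point.

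Let $\delta$ be the local degree there. The local algebra of the fibre has length $\delta$, so its maximal ideal satisfies $\mathfrak m^\delta=0$. The Jacobian is nonzero in this algebra, since its Grothendieck residue is $\delta$ [GH, Chapter 5]. So $\delta\ge5$. As $4$ divides $d_2$, we get $d\ge d_2\ge8$. ∎

*Proof of the Corollary.* We have

$$\Gamma/\Gamma_{\rm ref}=\pi_1(X^\circ)/\langle\!\langle m\rangle\!\rangle=\Delta .$$

By (4), $\Pi$ surjects onto $\Delta$.

Let $\Lambda'\subset\Lambda$ have finite index, and let $\Gamma'\subset\Gamma$ be its preimage. The normal finite covers $\mathbb B/\Gamma'$ and $\mathbb C^2/\Lambda'$ of $X$ agree over $X^\circ$, so they are isomorphic.

Apply this to $\Lambda$ and to $\Lambda_0$. Since $\gamma^*\eta=i\eta$, the lattice $\Lambda_0$ is a free $\mathbb Z[i]$-module under scalar multiplication. Hence $\mathbb C^2/\Lambda_0\cong(\mathbb C/\mathbb Z[i])^2$. ∎

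## 8. The lattice in coordinates

This section is not needed for the proofs. It gives a basis of $\Lambda$ and checks the index 9 independently of $Y$.

Take $\sqrt{-3}=i\sqrt3$. Direct substitution gives $\tau^*\eta=T\eta$ and $j^*\eta=J\eta$, where

$$T=\begin{pmatrix}\omega&0\\0&\omega^2\end{pmatrix},\qquad J=\frac1{\sqrt{-3}}\begin{pmatrix}-1&1\\2&1\end{pmatrix}.$$

These matrices generate the binary tetrahedral group. Its $\mathbb Z$-span is the Hurwitz order $\mathfrak O=\mathbb Z[T]\oplus\mathbb Z[T]J$.

Let $\ell$ be the real arc in $C$ from $(0,1)$ to $(1,0)$. We may take $\xi=(1-i)\int_\ell\eta$. The entries of $\int_\ell\eta$ are the beta values $\frac13\mathrm B(\frac13,\frac14)$ and $\frac13\mathrm B(\frac23,\frac14)$. By the duplication and reflection formulas, the ratio of the second to the first is $2\sqrt2\sin(\pi/12)=\sqrt3-1$. So $\xi$ is proportional to $(1,\sqrt3-1)^{\mathsf t}$.

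The affine curve retracts onto the union of the twelve translates of $\ell$ under $\langle\tau,\gamma\rangle$, as in Pham's description of Fermat varieties. Its homology is generated by the translates of $(1-\tau)(1-\gamma)\ell$. With $\theta=T-T^2$, the lattice $\Lambda_0$ therefore has the $\mathbb Z[T]$-basis

$$\theta\xi,\qquad i\theta\xi=-2\xi-\theta J\xi .$$

Since $\theta^2=-3$, it has index 9 in $\mathfrak O\xi$. The span of $Q$ has index 2 in $\mathfrak O$. As $\Lambda$ contains both $\Lambda_0$ and $\mathbb Z[Q]\xi$, it equals $\mathfrak O\xi$.

Thus, up to scale, $\Lambda$ is the $D_4$ lattice with basis

$$\xi,\quad T\xi,\quad J\xi,\quad TJ\xi,\qquad\text{where }\ \xi=(1,\sqrt3-1)^{\mathsf t}.$$
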